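\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\im}{\mathrm{i}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]

\title[Thresholds for least-energy solutions]{Thresholds for least-energy solutions of the non-coercive Br\'ezis-Nirenberg problem in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study least-energy solutions of $-\Delta u-\la u=u^5$ with Dirichlet conditions in a smooth bounded domain of $\R^3$. Each gap of the Dirichlet spectrum carries two thresholds: one for the existence of solutions below the Sobolev energy level, and one for the positivity of the mass. We determine all their possible relative positions. In particular they can be distinct interior points of the gap, even in an ellipsoid. This answers questions of Cheikh Ali and Premoselli and disproves two assertions of their main theorem, which we replace by a sharper attainment theory covering eigenvalues and energies below twice the Sobolev level. In every domain, least-energy solutions exist for a set of $\la$ of lower density greater than $5/8$. In the ball they exist for all large $\la$, while at the first eigenvalue their energy exceeds the Sobolev level.
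\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Least-energy solutions and the two thresholds.}
Let $\Om\subset\R^3$ be a smooth bounded domain. We write $\la_1\le\la_2\le\cdots$ for its Dirichlet eigenvalues, $(\vp_p)$ for an associated orthonormal basis of $L^2(\Om)$, and $\La_1<\La_2<\cdots$ for the distinct eigenvalues. For $\la>0$ we consider
\begin{equation}\label{BN}
-\Delta u-\la u=u^5\ \text{ in }\Om,\qquad u\in H^1_0(\Om).
\end{equation}
We set $E(u)=\int u^6dx$ and
$$\cE_\la=\cE_\la(\Om)=\inf\{E(u):u\ne0\text{ solves \eqref{BN}}\},\qquad\inf\emptyset=+\infty.$$
A solution attaining $\cE_\la$ is a \emph{least-energy solution}. The best Sobolev constant is $S=3(\pi/2)^{4/3}$, and $E_0=S^{3/2}$ is the Sobolev level, denoted by $K_3^{-3}$ in \cite{CP}. If $\la\notin\Sp(-\Delta)$, the \emph{mass} $m_\la(x)$ is the value at $y=x$ of $G_\la(x,y)-\frac1{4\pi|x-y|}$, where $G_\la$ is the Green's function of $-\Delta-\la$.

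For $\la<\La_1$, the work of Br\'ezis-Nirenberg \cite{BN} and Druet \cite{Druet} shows that $\cE_\la<E_0$ exactly when $\max m_\la>0$, and that the Sobolev quotient has no minimiser at the threshold. For $\la\ge\La_1$ all non-zero solutions change sign. Solutions on the left of each eigenvalue were found by Cerami-Fortunato-Struwe \cite{CFS}. Building on \cite{SWW}, Clapp-Pistoia-Szulkin \cite[Theorem 2.1]{CPS} showed that in each gap the ground state level is attained on the right of a threshold and not on its left. Solutions of higher energy in the ball are constructed in \cite{SWY,FMNP}. Cheikh Ali and Premoselli \cite{CP} brought the mass into the non-coercive problem by comparing, for $i\ge1$,
\begin{align*}
\bar\la_i&=\inf\{\la\in(\La_i,\La_{i+1}):\cE_\la<E_0\},\\
\la_{i,*}&=\inf\{\la\in(\La_i,\La_{i+1}):\max_\Om m_\la>0\}.
\end{align*}
They proved that $\La_i\le\bar\la_i\le\la_{i,*}<\La_{i+1}$. This leaves four configurations:
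\begin{align*}
\text{(I)}\quad&\La_i=\bar\la_i=\la_{i,*},&\text{(II)}\quad&\La_i=\bar\la_i<\la_{i,*},\\
\text{(III)}\quad&\La_i<\bar\la_i=\la_{i,*},&\text{(IV)}\quad&\La_i<\bar\la_i<\la_{i,*}.
\end{align*}
They excluded (I) for $i=1$, and otherwise left open whether (I), (II) or (III) ever occurs. Part (3) of their Theorem 1.1 asserts that (IV) is impossible. The recent paper of Li-Vaira-Wei-Wu \cite{LVWW}, which constructs bubbling solutions near $\la_{i,*}$, quotes this assertion and records the occurrence of (I) as open. Our first result gives the complete list.

\begin{theo}\label{th:config}
For every $i\ge1$, each of \emph{(II)}, \emph{(III)} and \emph{(IV)} occurs in some smooth bounded domain of $\R^3$. Configuration \emph{(I)} occurs in some such domain if and only if $i\ge2$. For $i=1$, both \emph{(II)} and \emph{(IV)} occur among the ellipsoids $\{x_1^2/b^2+x_2^2+x_3^2<1\}$, $b>1$.
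\end{theo}

Thus the positive mass criterion does not extend to any gap above $\La_1$, even under the assumption $\bar\la_i>\La_i$. By Theorem \ref{th:general}(3) below, $\cE_{\bar\la_i}=E_0$ is attained in case (IV). So parts (3) and (4) of \cite[Theorem 1.1]{CP} both fail as stated.

The discrepancy comes from \cite[Proposition 6.2]{CP}. It asserts that a ground state $u$, rescaled so that $\|u\|_6=1$, satisfies
$$C\int u^2|\nabla h|^2\ge\int u^6h^2-\Big(\int u^6h\Big)^2\quad\text{for all }h\in C^\infty(\overline\Om).$$
Take $h=\tanh(u/\ve)$ and let $\ve\to0$. The left-hand side tends to $0$ by dominated convergence, whereas the right-hand side has a positive limit if $u$ changes sign. Our proofs do not depend on \cite{CP}.

To state what holds in general, let $Z_i\subset\Om$ be the set of common zeros of the eigenfunctions of $\La_i$. Let $\bar m_{\La_i}$ be the mass of the inverse of $-\Delta-\La_i$ on the orthogonal complement of its kernel, and let
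$$M_i=\sup_{Z_i}\bar m_{\La_i},\qquad\sup\emptyset=-\infty.$$

\begin{theo}\label{th:general}
Let $\Om\subset\R^3$ be a smooth bounded domain and let $i\ge1$.
\begin{enumerate}
\item We have $\bar\la_i\le\la_{i,*}$. On $(\bar\la_i,\La_{i+1})$, $\cE_\la$ is attained, is less than $E_0$ and decreases to $0$, and $\cE_\la^{2/3}$ is $|\Om|^{2/3}$-Lipschitz. Moreover $\la_{i,*}=\La_i$ if and only if $M_i\ge0$.
\item Let $e_i=\lim_{\la\downarrow\bar\la_i}\cE_\la$. If $\bar\la_i<\la_{i,*}$ or $e_i<E_0$, then $\cE_{\bar\la_i}$ is attained and equals $e_i$. This includes the case $\bar\la_i=\La_i$. If $M_i>0$, then $\cE_{\La_i}$ is attained and is less than $E_0$.
\item In case \emph{(IV)} we have $\cE_{\bar\la_i}=E_0$. The function $\cE_\la$ is continuous at $\bar\la_i$ and is attained on a two-sided neighbourhood of $\bar\la_i$.
\item If $\la\in[\La_i,\La_{i+1})$ and $\cE_\la<2E_0$, then $\cE_\la$ is attained, except possibly when $\la=\La_i$ and $M_i=0$. For every $\la\in[\La_i,\bar\la_i)$ we have $\cE_\la>E_0$.
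\end{enumerate}
\end{theo}

Apart from the explicit constant, the first two sentences of (1) are in \cite{CPS,CP}, and the case $e_i<E_0$ of (2) follows from \cite{CPS}. The criterion $M_i\ge0$ completes the pointwise analysis of \cite[Appendix C]{CP}.

The inequality $\la_{i,*}<\La_{i+1}$ gives no information on the size of the existence intervals. We show that asymptotically they cover more than half of the axis.

\begin{theo}\label{th:density}
For every smooth bounded domain of $\R^3$,
$$\liminf_{R\to+\infty}\frac1R\Big|(0,R)\cap\bigcup_{i\ge1}(\la_{i,*},\La_{i+1})\Big|>\frac58.$$
\end{theo}

In the unit ball $B$, where $\La_1=\pi^2$, we can say more.

\begin{theo}\label{th:ball}
Let $\Om=B$.
\begin{enumerate}
\item We have $\bar\la_1>\La_1$. The infimum $\cE_\la$ is attained for all $\la\in[\La_1,\La_2)$, and $E_0<\cE_\la<2E_0$ on $[\La_1,\bar\la_1)$.
\item For every large $\la$, eigenvalues included, $\cE_\la$ is attained and $\cE_\la\le C\la^{-1/8}$.
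\item Each of \emph{(I)} and \emph{(II)} holds for infinitely many $i$.
\end{enumerate}
\end{theo}

We do not know whether $\bar\la_i=\La_i$ for all large $i$ in every smooth domain. Nor do we know whether $\cE_\la$ is attained in the cases left out of Theorem \ref{th:general}(4).

\subsection{Strategy of proof.}
We use the dual variational method, applied to critical problems in \cite{AS,EY}. The main analytical step concerns solutions that concentrate as one bubble. Away from the spectrum we show that their energy is \emph{strictly less} than $E_0$, with no minimality assumption and even when the domain degenerates. The second-order term responsible for this is known from \cite{DDM,FKK,LVWW}. At an eigenvalue we show that concentration forces $M_i\ge0$. These facts give Theorem \ref{th:general} and the continuity of $\bar\la_i$ with respect to the domain.

We then prove that $\bar\la_1>\La_1$ in the ball by symmetrising the positive and negative parts of a solution. Estimates on each nodal domain were used for $\la<\La_1/4$ in \cite{BEP}. At $\la=\La_1$ they have to be quantitative. In a long ellipsoid the first gap is short, so that $\bar\la_1=\La_1$, and (IV) appears along a deformation between the two domains. Theorem \ref{th:density} is a harmonic measure argument in the spirit of Boole's lemma.

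\subsection{Structure of the paper.}
Sections \ref{s:green} and \ref{s:dual} treat the Green's function and the dual problem. Section \ref{s:bubble} contains the blow-up analysis and Section \ref{s:ball} the estimates in the ball. Theorems \ref{th:config}, \ref{th:general} and \ref{th:ball} are proved in Section \ref{s:proofs}. Appendix \ref{a:sigma} establishes two explicit Sobolev inequalities, and Appendix \ref{a:density} proves Theorem \ref{th:density}.

\section{Green's functions and their properties}\label{s:green}

In Sections \ref{s:green}--\ref{s:bubble}, $\Om$ may be disconnected. Functions are extended by zero, an integral operator and its kernel share the same name, and $\langle f,g\rangle=\int fg\,dx$. We set
$$d(x)=\operatorname{dist}(x,\partial\Om),\qquad\Gamma(x,y)=\frac1{4\pi|x-y|},\qquad\Phi_\la(x,y)=\frac{\cos(\sqrt\la|x-y|)}{4\pi|x-y|}.$$
Let $\mathcal O_\eta$ be the class of smooth open sets $\Om\subset B(0,1/\eta)$ such that $B(\xi,r)\setminus\Om$ contains a ball of radius $\eta r$ whenever $\xi\in\partial\Om$ and $r\le1$. Every smooth bounded open set belongs to some $\mathcal O_\eta$.

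Let $\Pi$ be either $0$ or the orthogonal projection onto the eigenspace of some $\La_i$. Let $\bar G_\la$ equal $(-\Delta-\la)^{-1}$ on $\ker\Pi$ and $0$ on the range of $\Pi$. We put $L=\bar G_\la-\Gamma$ and $\bar m_\la(x)=L(x,x)$. For $\Pi=0$ we recover $G_\la$ and $m_\la$.

\begin{lemme}\label{l:green}
Let $\Om\in\mathcal O_\eta$. Assume that $\la\ge0$ is at distance at least $\eta$ from the spectrum of $-\Delta$ on $\ker\Pi$, that $\la\le1/\eta$, and that $\La_i\le1/\eta$ if $\Pi\ne0$. With positive constants depending only on $\eta$,
$$|\bar G_\la|\le C\Gamma,\qquad\bar m_\la(x)\le C-\frac c{d(x)},\qquad|L(x,y)|+d(x)|\nabla_xL(x,y)|\le\frac C{d(x)}.$$
If $\Pi=0$, all derivatives of $G_\la-\Phi_\la$ are bounded in terms of $\eta$ and of a lower bound on $d(x),d(y)$.
\end{lemme}

\begin{proof}
We have $\bar G_\la=G_0+G_0A_\la G_0$, where $A_\la$ multiplies $\vp_p\in\ker\Pi$ by $\la\la_p/(\la_p-\la)$ and the range of $\Pi$ by $-\La_i$. Since $0\le G_0\le\Gamma$, we have $\|G_0(x,\cdot)\|_2\le C$. Hence the kernels of $\bar G_\la-G_0$ and of $\Pi=\La_i^2G_0\Pi G_0$ are bounded.

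The maximum principle gives $0\le\Gamma-G_0\le1/(4\pi d(x))$. If $d(x)\le1$, then $\Om$ avoids a ball $B(p,\rho)$ with $\rho=\eta d(x)$ and $|x-p|\le2d(x)$. Comparison with the exterior of this ball gives
$$m_0(x)\le-\frac{\rho}{4\pi(|x-p|^2-\rho^2)}\le-\frac c{d(x)}.$$
Finally, $\Phi_\la-\Gamma$ is Lipschitz, and the symmetric function $H=\bar G_\la-\Phi_\la$ solves $(\Delta_x+\la)H=\Pi(x,y)$. Interior estimates give the bounds on derivatives.
\end{proof}

The same representation shows, also for complex $\la$, that
\begin{equation}\label{series}
m_\la(x)=m_0(x)+\sum_{p\ge1}\Big(\frac1{\la_p-\la}-\frac1{\la_p}\Big)\vp_p(x)^2.
\end{equation}
In particular $\la\mapsto m_\la(x)$ is strictly increasing on every interval in which it has no pole.

\begin{lemme}\label{l:Mi}
We have $\la_{i,*}=\La_i$ if and only if $M_i\ge0$.
\end{lemme}

\begin{proof}
Let $\Pi$ correspond to $\La_i$. Then $m_\la(x)=\bar m_\la(x)-\Pi(x,x)/(\la-\La_i)$, and $\bar m_\la-\bar m_{\La_i}\to0$ uniformly as $\la\to\La_i$. If $M_i\ge0$, it is attained at some $x\in Z_i$ by Lemma \ref{l:green}, and $m_\la(x)>M_i$ throughout the gap.

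Conversely, let $m_{\nu_j}(x_j)>0$ with $\nu_j\downarrow\La_i$. Then
$$0\le\frac{\Pi(x_j,x_j)}{\nu_j-\La_i}<\bar m_{\nu_j}(x_j)\le C-\frac c{d(x_j)}.$$
So a subsequence of $(x_j)$ tends to a point of $Z_i$ at which $\bar m_{\La_i}\ge0$.
\end{proof}

We write $\Om_j\to\Om$ if all these sets lie in one class $\mathcal O_\eta$, every compact subset of $\Om$ lies in $\Om_j$ for large $j$, and $|\Om_j\setminus\Om|\to0$. A weak limit of functions of $H^1_0(\Om_j)$ then vanishes a.e.\ outside $\Om$, so it belongs to $H^1_0(\Om)$. Consequently weak limits of solutions are solutions, and $H_0^1(\Om_j)\to H^1_0(\Om)$ in the sense of Mosco. The resolvents therefore converge in norm on $L^2$, and eigenvalues and spectral projections converge (see \cite{Daners}). By Lemma \ref{l:green}, for $\la\notin\Sp(-\Delta)$,
\begin{equation}\label{massconv}
m^{\Om_j}_{\nu_j}(x_j)\to m^\Om_\la(x_0)\quad\text{if }\nu_j\to\la\text{ and }x_j\to x_0\in\Om.
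\end{equation}
Note also that if $x_j\in\Om_j$ stays away from $\partial\Om_j$, then its limit points belong to $\Om$.

\section{The dual variational problem}\label{s:dual}

For $\la\in(\La_i,\La_{i+1})$ let
$$T(\la)=\sup\{\langle f,G_\la f\rangle:\|f\|_{6/5}=1\}.$$
This function is locally Lipschitz and non-decreasing. Sobolev's inequality reads $\langle f,\Gamma f\rangle\le S^{-1}\|f\|_{6/5}^2$. The \emph{bubbles}
$$U_{\xi,\mu}(x)=\mu^{1/2}\big(\mu^2+|x-\xi|^2/3\big)^{-1/2}$$
satisfy $\Gamma U_{\xi,\mu}^5=U_{\xi,\mu}$ and $\int_{\R^3}U_{\xi,\mu}^6=E_0$.

\begin{prop}\label{p:dual}
Let $\la\in(\La_i,\La_{i+1})$.
\begin{enumerate}
\item[(a)] We have $T(\la)\ge|\Om|^{-2/3}(\La_{i+1}-\la)^{-1}$ and $T(\la)\ge S^{-1}$. The last inequality is strict if $\max m_\la>0$. If $M_i>0$, then $\inf_{(\La_i,\La_{i+1})}T>S^{-1}$.
\item[(b)] A non-zero solution $u$ with parameter $\nu\in[\La_i,\la]$ satisfies $E(u)\ge T(\la)^{-3/2}$, with strict inequality if $\nu<\la$.
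\item[(c)] Let $\|f_j\|_{6/5}=1$, $f_j\rightharpoonup f$ and $G_\la f_j-\gamma f_j^{1/5}\to0$ in $L^6$, with $\gamma>0$. Then $u=\gamma^{-1/4}f^{1/5}$ solves \eqref{BN}, and $E(u)=\gamma^{-3/2}\|f\|_{6/5}^{6/5}$.
\item[(d)] Up to a subsequence, a maximising sequence for $T(\la)$ either converges strongly or converges weakly to $0$. The second case requires $T(\la)=S^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The first bound follows by testing with an eigenfunction of $\La_{i+1}$, as in \cite{CFS}. Next let $\xi\in\Om$, $f=U_{\xi,\mu}^5\mathbf 1_\Om$ and $a=\int_{\R^3}U_{\xi,\mu}^5=4\pi\sqrt{3\mu}$. Then $\|f\|_{6/5}^2\le SE_0$, and Lemma \ref{l:green} gives, as $\mu\to0$,
$$\langle f,\bar G_\la f\rangle=\langle f,\Gamma f\rangle+\langle f,Lf\rangle=E_0+a^2\bar m_\la(\xi)+o(\mu).$$
With $\Pi=0$ this proves the next two claims. If $M_i>0$, let $\xi\in Z_i$ attain it, let $\Pi$ correspond to $\La_i$, and test with $g=f-\Pi f$. We have $\|\Pi f\|_\infty=O(\mu^{3/2})$ and, for all $\la$ in the gap,
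$$\langle g,G_\la g\rangle\ge\langle f,\bar G_{\La_i}f\rangle=E_0+a^2M_i+o(\mu).$$

(b) The function $f=u^5$ is orthogonal to $\ker(-\Delta-\nu)$. Hence
$$E(u)=\sum_{\la_p\ne\nu}\frac{\langle f,\vp_p\rangle^2}{\la_p-\nu}\le\langle f,G_\la f\rangle\le T(\la)E(u)^{5/3},$$
and the first inequality is strict if $\nu<\la$.

(c) Since $G_\la:L^{6/5}\to L^2$ is compact, $f_j\to f$ a.e.\ along a subsequence, and $G_\la f=\gamma f^{1/5}$.

(d) By Ekeland's principle we may assume that (c) applies with $\gamma=T(\la)$. Then $\gamma\|f\|_{6/5}^{6/5}=\langle f,G_\la f\rangle\le\gamma\|f\|_{6/5}^2$. So either $\|f\|_{6/5}=1$ and the convergence is strong, or $f=0$. In the latter case $\langle f_j,(G_\la-G_0)f_j\rangle\to0$, whence $T(\la)\le S^{-1}$.
\end{proof}

\begin{corol}\label{c:dual}
In the gap, $T(\la)>S^{-1}$ if and only if $\la>\bar\la_i$, and then $\cE_\la=T(\la)^{-3/2}$ is attained. If $\la\in[\La_i,\La_{i+1})$ and \eqref{BN} has a non-zero solution with $E(u)\le E_0$, then $\bar\la_i\le\la$.
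\end{corol}

\begin{proof}
If $T(\la)>S^{-1}$, (d) gives a maximiser and (c) gives a solution of energy $T(\la)^{-3/2}$. The rest follows from (b) and from the continuity and monotonicity of $T$.
\end{proof}

\section{Asymptotic analysis at the Sobolev level}\label{s:bubble}

Solutions with bounded energy and bounded parameter are bounded in $H^1_0$. We use three known results.
\begin{enumerate}
\item[(F1)] \cite{Lions} If $\|\nabla v_j\|_2^2\to E_0$ and $E(v_j)\to E_0$ then, up to a subsequence and a sign, $v_j-U_{x_j,\mu_j}\to0$ in $D^{1,2}(\R^3)$ for some $x_j,\mu_j$.
\item[(F2)] \cite{FG} If $w$ is close enough to a bubble in $D^{1,2}(\R^3)$, its distance to the set of bubbles is at most $C\|\Delta w+w^5\|_{6/5}$.
\item[(F3)] \cite{Struwe} In a fixed smooth bounded set, if solutions $u_j$ with bounded parameters satisfy $u_j\rightharpoonup0$ and $E(u_j)\to e\in(0,2E_0)$, then $e=E_0$.
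\end{enumerate}
For (F3), recall that a sign-changing profile in Struwe's decomposition has energy at least $2E_0$, and that the other profiles are bubbles up to sign.

\begin{prop}\label{p:bubble}
Let $u_j$ solve \eqref{BN} in $\Om_j$ with parameter $\nu_j\to\la>0$. Assume that $u_j\rightharpoonup0$ and $E(u_j)\to E_0$.
\begin{enumerate}
\item[(N)] If $\Om_j\to\Om$ and $\la$ is not an eigenvalue of $\Om$, then $m_\la^\Om$ has a zero in $\Om$, and $E(u_j)<E_0$ for large $j$.
\item[(R)] If $\Om_j=\Om$ and $\nu_j\ge\la=\La_i$ for all $j$, then $M_i\ge0$.
\end{enumerate}
\end{prop}

For a fixed domain and under the assumption $E(u_j)\le E_0$, the first conclusion of (N) is \cite[Proposition B.1]{CP}.

\begin{proof}
We pass to subsequences freely and mostly omit $j$. Take $\Pi=0$ in case (N), and the projection for $\La_i$ in case (R). Lemma \ref{l:green} applies uniformly to $\bar G=\bar G_{\nu_j}$ in $\Om_j$. Put
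$$f=u^5,\qquad z=\Pi u,\qquad v=u-z=\bar Gf,\qquad t=\|z\|_\infty\to0.$$
Since the range of $\Pi$ is a fixed finite-dimensional space, $|\nabla z|\le Ct$ and $\int z^6\ge ct^6$. Moreover $\Pi f=-(\nu_j-\la)z$, so that
$$q:=-\langle f,z\rangle=(\nu_j-\la)\|z\|_2^2\ge0.$$

By (F1) we may assume that $u-V\to0$ in $D^{1,2}$, with $V=U_{x_j,\mu}$. Here $\mu\to0$, because $u\rightharpoonup0$ and the supports are bounded. Also $x_j\in\Om_j$, and $d=\operatorname{dist}(x_j,\partial\Om_j)$ satisfies $d/\mu\to\infty$: otherwise $u$ would vanish on a ball of radius $c\mu$ at distance $O(\mu)$ from $x_j$. We take $x_j$ as the origin and set $\rho=\mu+|x|$ and $a=4\pi\sqrt{3\mu}$. Then $V$ is comparable to $a/\rho$.

\medskip
\textbf{Step 1: pointwise estimates.} In $\R^3$ we have $-\Delta|u|\le(\nu_j+u^4)|u|$. By Moser iteration, $|u(x)|\le Cr^{-1/2}\|u\|_{L^6(B(x,2r))}$ for bounded $r$, whenever this norm is small. Taking $r=c\mu$ gives $|u|\le C\mu^{-1/2}$. Taking $r=|x|/4$ gives, for any $\ve>0$ and large $j$, that $u^4\le\ve|x|^{-2}$ when $|x|\ge R_\ve\mu$. Thus $|f|\le\ve|x|^{-2}|u|+C_\ve V^5$, and
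$$|u|\le C\ve\,\Gamma(|x|^{-2}|u|)+C_\ve V+t.$$
The function $\omega=\mu^{3/10}|x|^{-4/5}+t|x|^{-1/5}$ satisfies $\Gamma(|x|^{-2}\omega)=\frac{25}4\omega$, and $V+t\le C\omega$ in $\Om_j$. Fixing $\ve$ small, we obtain $\sup|u|/\omega\le C$. Hence $|f|\le C(\mu^{3/2}\rho^{-4}+t^5\rho^{-1})$, and
$$|v|\le C\Gamma|f|\le C(V+t^5).$$

The elementary inequality $((v+z)^5-v^5)z\ge z^6/16$ gives
\begin{equation}\label{z1}
ct^6+q\le-\int v^5z.
\end{equation}
The right-hand side is at most $Ct(a+t^{25})$. Therefore
\begin{equation}\label{point}
t^5\le Ca,\qquad|v|\le CV,\qquad|f-v^5|\le C(tV^4+t^5).
\end{equation}
We have $\int V^4=O(\mu)$ and $\int V^5|x|=O(a\mu)$. After rescaling, dominated convergence gives $\int v^5=a+o(a)$. So \eqref{z1} implies
\begin{equation}\label{z2}
z(0)\le-c\,\frac{t^6+q}a+Ct\mu.
\end{equation}

\medskip
\textbf{Step 2: a Pohozaev identity.} For $r\le d/2$ let $B_r=B(0,r)$, $w=\Gamma(f\mathbf 1_{B_r})$, $h=u-w$ and $\mathcal D=x\cdot\nabla+\frac12$. Since $\Gamma$ is symmetric and homogeneous of degree $-1$, we have $\int_{B_r}f\,\mathcal Dw=0$. Also $f\,\mathcal Du=\frac16\operatorname{div}(xu^6)$. Hence
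\begin{equation}\label{poho}
\int_{B_r}f\,\mathcal Dh=\frac r6\int_{\partial B_r}u^6,\qquad h=z+Lf+\Gamma(f\mathbf 1_{\Om_j\setminus B_r}).
\end{equation}

First choose $r=\sqrt{\mu d}$, so that $a^5r^{-3}=o(a/d)$. On $\overline{B_r}$ we have $V\ge c$, and thus $|u|\le CV$. It follows that $\int_{B_r}f=a+o(a)$, and that the boundary term in \eqref{poho} is $o(a^2/d)$. By \eqref{point} and Lemma \ref{l:green}, on $B_r$,
$$|\mathcal D\,\Gamma(f\mathbf 1_{\Om_j\setminus B_r})|\le C(a^5r^{-3}+t^5),\qquad|\nabla(z+Lf)|\le C(t+a/d^2).$$
The same lemma gives $|L(0,y)-\bar m(0)|\le C|y|/d^2$ and $|L(0,y)|\le C\min(1/d,1/|y|)$. With \eqref{point} we get
$$Lf(0)=a\bar m(0)+o(a/d)+O(t^5).$$
Dividing \eqref{poho} by $\int_{B_r}f$, we conclude that
\begin{equation}\label{balance}
z(0)+a\bar m(0)=o(a/d)+O(t^5).
\end{equation}

\medskip
\textbf{Step 3: the concentration point.} Since $2t^5\le t^2(t^6/a+a)$, \eqref{z2} and \eqref{balance} yield
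$$c\,\frac{t^6+q}{a^2}-o(1/d)\le\bar m(0)\le C-\frac cd.$$
Thus $d\ge c$, $x_j\to x_0\in\Om$, $\liminf\bar m(0)\ge0$ and $t^6+q=O(a^2)$.

In case (R) we get $\bar m_{\La_i}(x_0)\ge0$. As $t^5=o(a)$, \eqref{point} shows that $f/a\to\delta_{x_0}$ as measures, in the original coordinates. But $\|\Pi f\|_2^2=(\nu_j-\la)q=o(a^2)$. Hence $x_0\in Z_i$, which proves (R). In case (N) we have $z=0$, so \eqref{balance} and \eqref{massconv} give $m_\la(x_0)=0$.

\medskip
\textbf{Step 4: the energy in case (N).} Now $|u|\le CV$, and we take $r\le d/2$ independent of $j$. We have $h=L(f\mathbf 1_{B_r})+O(\mu^{5/2})$ in $C^1(\overline{B_r})$. By Lemma \ref{l:green}, on $B_r\times B_r$,
$$L(x,y)=m+b\cdot(x+y)-\frac{\nu_j}{8\pi}|x-y|+e(x,y),$$
where $m=L(0,0)$, $|b|\le C$ and $|e|+|x||\nabla_xe|\le C(|x|^2+|y|^2)$. Dominated convergence and the radial symmetry of $V$ give
\begin{gather*}
A:=\int_{B_r}f=a+o(a),\qquad\int_{B_r}xf=o(\mu^{3/2}),\\
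N:=\frac{\nu_j}{8\pi}\iint_{B_r\times B_r}|x-y|f(x)f(y)=(c_0+o(1))\mu^2,\qquad c_0>0.
\end{gather*}
Also $\int_{B_r}|x|^2|f|=O(\mu^{5/2}|\log\mu|)$. After symmetrisation in $x$ and $y$, \eqref{poho} becomes $\frac12mA^2-N=o(\mu^2)$. Therefore $m=O(\mu)$, $|h|\le C\mu^{1/2}\rho$ on $B_r$, and
$$\int_{B_r}fh=mA^2-N+o(\mu^2)=N+o(\mu^2).$$

We have $|w|\le CV$ in $\R^3$, $w-V\to0$ in $D^{1,2}$, and
$$\|\Delta w+w^5\|_{6/5}\le C\|V^4h\|_{L^{6/5}(B_r)}+C\mu^{5/2}=O(\mu^2).$$
Bubbles are critical points of $J(w)=\frac12\|\nabla w\|_2^2-\frac16\|w\|_6^6$, so (F2) gives $J(w)=E_0/3+O(\mu^4)$. On the other hand $\int_{B_r}V^4h^2=O(\mu^3)$, whence
\begin{align*}
\|\nabla w\|_2^2&=\int_{B_r}fw=E(u)-\int_{B_r}fh+O(\mu^3),\\
\|w\|_6^6&=E(u)-6\int_{B_r}fh+O(\mu^3).
\end{align*}
Comparing the two expressions for $J(w)$, we find $E(u)=E_0-\frac32N+o(\mu^2)<E_0$.
\end{proof}

\begin{prop}\label{p:cont}
Let $\Om_j\to\Om$, and assume that the first $i$ eigenvalues of $\Om$ are simple. Then the numbers $\La_i$, $\La_{i+1}$, $\la_{i,*}$ and $\bar\la_i$ of $\Om_j$ converge to those of $\Om$.
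\end{prop}

\begin{proof}
The claim on eigenvalues follows from Section \ref{s:green}. Fix $\la\in(\La_i(\Om),\La_{i+1}(\Om))$. The inequality $\max m_\la>0$ passes from $\Om$ to $\Om_j$ by \eqref{massconv}. So does $T(\la)>S^{-1}$, by testing with a fixed function of $C_c^\infty(\Om)$. Both thresholds are thus upper semicontinuous.

Suppose that $m^{\Om_j}_\la(x_j)>0$ along a subsequence. By Lemma \ref{l:green}, $x_j$ stays away from $\partial\Om_j$. So $\max m^\Om_\la\ge0$ and $\la_{i,*}(\Om)\le\la$.

Suppose that along a subsequence $\Om_j$ carries a non-zero solution $u_j$ with $E(u_j)<E_0$, and that $u_j\rightharpoonup u$. If $u\ne0$, Corollary \ref{c:dual} gives $\bar\la_i(\Om)\le\la$. Let $u=0$. The bound $|u_j|\le C\Gamma|u_j|^5$ gives $E(u_j)\ge c$, and Sobolev's inequality gives $SE(u_j)^{1/3}\le E(u_j)+o(1)$. So $E(u_j)\to E_0$, and Proposition \ref{p:bubble} shows that $\bar\la_i(\Om)\le\la_{i,*}(\Om)\le\la$. This proves lower semicontinuity.
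\end{proof}

\section{Estimates in the ball}\label{s:ball}

\subsection{The first eigenvalue.}
For $t\in[0,1]$ let
$$\sigma(t)=\frac1S\inf_{v\in H^1_0(B)\setminus\{0\}}\frac{\int(|\nabla v|^2-t\pi^2v^2)}{\|v\|_6^2}.$$
This function is concave, non-increasing, and positive for $t<1$. By \cite{BN}, $\sigma(t)=1$ exactly when $t\le1/4$, and the infimum is not attained for these $t$. We prove in Appendix \ref{a:sigma} that
\begin{equation}\label{sigma}
\sigma(9/16)\ge3/4,\qquad\sigma(25/36)\ge11/20.
\end{equation}

\begin{prop}\label{p:low}
If $\Om=B$ and $\la=\pi^2$, every non-zero solution satisfies $E(u)>E_0$.
\end{prop}

\begin{proof}
Testing \eqref{BN} with $\vp_1$ shows that $u$ changes sign. Let $u_1,u_2$ be its positive and negative parts, in either order. They satisfy $\int(|\nabla u_n|^2-\pi^2u_n^2)=E(u_n)$. Their Schwarz symmetrisations are supported in balls of radii $\sqrt{t_n}$, where we may assume that $0<t_1\le t_2<1$ and $t_1^{3/2}+t_2^{3/2}=1$. With $\sigma_n=\sigma(t_n)$, scaling gives $E(u_n)\ge E_0\sigma_n^{3/2}$. It suffices to show that
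$$\Sigma:=(\sigma_1^{3/2}+\sigma_2^{3/2})^{2/3}>1.$$

If $t_1\le1/4$, this is clear since $\sigma_1=1$ and $\sigma_2>0$.

If $t_1\ge9/16$, then $t_2\le25/36$, because $(3/4)^3+(5/6)^3>1$. By \eqref{sigma} and concavity, $\sigma_n\ge1.6-1.52\,t_n$. Minkowski's inequality gives $\Sigma\ge1.6\cdot2^{2/3}-1.52>1$.

If $1/4<t_1<9/16$, concavity gives $5\sigma_1\ge6-4t_1$. When $t_2\le25/36$, we have $5\sigma_1+3\sigma_2\ge5.4$. Otherwise $3\sigma_2\ge5.4(1-t_2)$, and by H\"older's inequality
$$5\sigma_1+3\sigma_2\ge11.4-(4^3+5.4^3)^{1/3}>5.34.$$
In both cases $\Sigma>1$, since $5\sigma_1+3\sigma_2\le(5^3+3^3)^{1/3}\,\Sigma<5.34\,\Sigma$.
\end{proof}

\subsection{High frequencies.}

\begin{prop}\label{p:high}
If $\Om=B$, then $T(k^2)\ge ck^{1/6}$ for all large $k$ with $k^2\notin\Sp(-\Delta)$.
\end{prop}

\begin{proof}
Let $j_\ell,y_\ell$ be the spherical Bessel functions, and write $x(-y_\ell(x)+\im j_\ell(x))=A_\ell(x)e^{\im\theta_\ell(x)}$. By \cite[\S10.18, \S10.49]{DLMF} we have $A_\ell^2\theta_\ell'=1$, $\theta_\ell(x)-x\to-\ell\pi/2$ at infinity, and
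$$A_\ell(x)^2=\sum_{p=0}^\ell\frac{(2p)!\,(\ell+p)!}{4^p(p!)^2(\ell-p)!}\,x^{-2p}.$$
The coefficient of $x^{-2p}$ is at most $(\ell(\ell+1))^p$. So for $x\ge3\ell$ we have $1\le A_\ell^2\le2$ and
$$\theta_\ell(x)+\frac{\ell\pi}2=x+\frac{\ell(\ell+1)}{2x}+O(\ell^4x^{-3}).$$
Take $x=k$, and let $\ell$ run over the even integers of $[\sqrt k,3\sqrt k]$. The right-hand side moves by $4+o(1)>\pi$, in steps of size $O(k^{-1/2})$. One of its values thus lies within $Ck^{-1/2}$ to the left of a multiple of $\pi$. For this $\ell$,
$$\frac{y_\ell(k)}{j_\ell(k)}=-\cot\theta_\ell(k)\ge ck^{1/2}.$$

Let $Y$ be the multiple of $\operatorname{Re}(x_1+\im x_2)^\ell$ with norm one in $L^2(\mathbb S^2)$. Wallis' integrals give $\|Y\|_{6/5}^2\le C\ell^{-1/3}$. Let $f(x)=j_\ell(k|x|)Y(x/|x|)$ for $3\ell\le k|x|\le4\ell$, and $f=0$ elsewhere. Then
$$\|f\|_2^2=k^{-3}\int_{3\ell}^{4\ell}A_\ell^2\sin^2\theta_\ell\,dx\ge c\ell k^{-3},\qquad\|f\|_{6/5}^2\le C\ell^{8/3}k^{-5}.$$
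Separation of variables gives
$$\langle f,G_{k^2}f\rangle=\langle f,\Phi_{k^2}f\rangle+k\,\frac{y_\ell(k)}{j_\ell(k)}\,\|f\|_2^4.$$
Since $|\Phi_{k^2}|\le\Gamma$, we obtain $T(k^2)\ge ck^{1/2}\ell^{-2/3}-S^{-1}$, and $\ell\le3\sqrt k$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:general}]
(1) All but the Lipschitz bound follows from Lemma \ref{l:Mi}, Proposition \ref{p:dual} and Corollary \ref{c:dual}. Let $T$ be differentiable at $\la>\bar\la_i$, and let $f$ be a maximiser. Then
$$T'(\la)=\|G_\la f\|_2^2=T(\la)^2\|f^{1/5}\|_2^2\le|\Om|^{2/3}T(\la)^2,$$
which is the required bound for $\cE_\la^{2/3}=1/T(\la)$.

(2) Let $u_j$ be least-energy solutions with parameters $\nu_j\downarrow\bar\la_i$, and let $u_j\rightharpoonup u$. If $u=0$, then $e_i=E_0$ by (F3), and Proposition \ref{p:bubble} and Lemma \ref{l:Mi} give $\la_{i,*}\le\bar\la_i$. Under either assumption, $u$ is therefore a non-zero solution, and $E(u)\le e_i$. Proposition \ref{p:dual}(b) gives $\cE_{\bar\la_i}\ge e_i$. If $M_i>0$, then $\bar\la_i=\La_i$ and $e_i<E_0$ by Proposition \ref{p:dual}(a).

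(4) By Proposition \ref{p:dual}(b), $\cE_\la>0$. Let $u_j$ be non-zero solutions with $E(u_j)\to\cE_\la<2E_0$ and $u_j\rightharpoonup u$. If $u\ne0$, it attains $\cE_\la$. If $u=0$, then (F3) gives $E(u_j)\ge\cE_\la=E_0$. For $\la\ne\La_i$ this contradicts Proposition \ref{p:bubble}(N). For $\la=\La_i$ it forces $M_i\ge0$, and the case $M_i>0$ is covered by (2).

If $\La_i\le\la<\bar\la_i$, then $M_i<0$ by (1). So $\cE_\la\le E_0$ would be attained, contrary to Corollary \ref{c:dual}.

(3) By continuity $T(\bar\la_i)=S^{-1}$, so $\cE_{\bar\la_i}=E_0$ is attained by (2). The set $\mathcal M$ of maximisers for $T(\bar\la_i)$ is thus non-empty. A weakly null sequence in $\mathcal M$ would give weakly null solutions of energy exactly $E_0$, which Proposition \ref{p:bubble}(N) excludes. By Proposition \ref{p:dual}(d), $\mathcal M$ is compact. Hence
$$\mathcal N=\{f:\|f\|_{6/5}=1,\ \operatorname{dist}(f,\mathcal M)\le1/2\}$$
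contains no weakly null sequence. By (d) again, the supremum of $\langle f,G_{\bar\la_i}f\rangle$ over the part of $\mathcal N$ where $\operatorname{dist}(f,\mathcal M)\ge1/4$ is less than $S^{-1}$.

Let $\gamma_\la=\sup_{\mathcal N}\langle f,G_\la f\rangle$, which tends to $S^{-1}$ as $\la\to\bar\la_i$. For $\la$ near $\bar\la_i$, maximising sequences in $\mathcal N$ eventually lie within distance $1/4$ of $\mathcal M$. Ekeland's principle and Proposition \ref{p:dual}(c) then give a non-zero solution of energy at most $\gamma_\la^{-3/2}$. Thus $T(\la)^{-3/2}\le\cE_\la\le\gamma_\la^{-3/2}$. This proves continuity, and attainment follows from (4).
\end{proof}

We will use that the mass at the centre of a ball of radius $r$ is
\begin{equation}\label{centre}
-\frac{\sqrt\la}{4\pi}\cot(r\sqrt\la).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:ball}]
(1) Since $Z_1=\emptyset$, we have $\la_{1,*}>\La_1$. If $\bar\la_1=\La_1$, Theorem \ref{th:general}(2) would contradict Proposition \ref{p:low}. So $\bar\la_1>\La_1$.

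The half-ball $B^+$ has first eigenvalue $\La_2(B)$. It contains a smooth domain $\omega$ which strictly contains a ball of radius $1/2$. By \eqref{centre} and the strong maximum principle, $m^\omega_{\pi^2}$ is positive at the centre of that ball. So for $\la\in[\pi^2,\La_2)$ the infimum of the Sobolev quotient of $-\Delta-\la$ on $B^+$ is less than $S$ \cite{Druet}, and it is attained \cite{BN}. Odd reflection gives a solution in $B$ of energy less than $2E_0$. We conclude by Theorem \ref{th:general}(4).

(2) Off the spectrum, apply Proposition \ref{p:high} and Corollary \ref{c:dual}. At large eigenvalues, apply Theorem \ref{th:general}(2).

(3) By (2), $\bar\la_i=\La_i$ for large $i$. The first positive zero $k_\ell$ of $j_\ell$ satisfies $k_\ell=\ell+\frac12+c\,\ell^{1/3}+O(\ell^{-1/3})$ \cite[\S10.21]{DLMF}. Thus $k_{\ell+1}-k_\ell\to1<\pi/2$, and $\cot k_\ell$ takes each sign infinitely often. For such $\ell\ge1$ and $\La_i=k_\ell^2$, the eigenspace contains every $j_\ell(k_\ell|x|)Y$ with $Y$ a spherical harmonic of degree $\ell$, and it contains no non-zero radial function. So $Z_i=\{0\}$ and $M_i=-k_\ell\cot(k_\ell)/4\pi$. Lemma \ref{l:Mi} concludes the proof.
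\end{proof}

\begin{proof}[Proof of Theorem \ref{th:config}]
In a connected set $Z_1=\emptyset$, which excludes (I) for $i=1$.

\medskip
\textbf{Step 1: ellipsoids.} By Proposition \ref{p:dual}(a),
\begin{equation}\label{gap}
(\La_{i+1}-\La_i)|\Om|^{2/3}<S\quad\Longrightarrow\quad\bar\la_i=\La_i.
\end{equation}
Let $D_b$, $b\ge1$, be the ellipsoid of the statement. It lies in the infinite cylinder of radius $1$, and contains a cylinder of length $2\sqrt b$ and radius $\sqrt{1-1/b}$. Hence $\La_2-\La_1=O(1/b)$, and $(\La_2-\La_1)|D_b|^{2/3}\to0$ as $b\to\infty$. So (II) holds for large $b$.

By Proposition \ref{p:cont}, $g(b)=\bar\la_1-\La_1$ and $g_*(b)=\la_{1,*}-\La_1$ are continuous in $b$. We know that $g_*>0$, and $g(1)>0$ by Theorem \ref{th:ball}. For $b$ slightly smaller than the first zero of $g$ we have $0<g(b)<g_*(b)$, which is (IV).

\medskip
\textbf{Step 2: (II) and (IV) for every $i$.} For a domain $D$, let $D^{(i)}$ be the union of distant translates of $s_1D,\dots,s_iD$, where $s_1>\dots>s_i=1$ and $s_1$ is close to $1$. Its first $i$ eigenvalues are simple. Its $i$-th gap is $(\La_1(D),s_1^{-2}\La_2(D))$, which lies in the first gap of each component. Masses and solutions are computed componentwise, so
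$$\la_{i,*}(D^{(i)})=s_1^{-2}\la_{1,*}(D),\qquad\bar\la_i(D^{(i)})=\max\{\La_1(D),s_1^{-2}\bar\la_1(D)\}.$$

We connect the components of a set $\Om$ of this kind by tubes of radius $1/j$ around disjoint arcs meeting $\partial\Om$ orthogonally, and round the junctions at scale $1/j$. This gives smooth domains $\Om_j\to\Om$. By Proposition \ref{p:cont}, strict inequalities between eigenvalues and thresholds pass to $\Om_j$.

If $D$ is an ellipsoid of type (IV), we obtain (IV). If $D$ is an ellipsoid with $(\La_2-\La_1)(i|D|)^{2/3}<S$, we obtain (II) by \eqref{gap}.

\medskip
\textbf{Step 3: (III).} Fix $\nu\in(\pi^2,\bar\la_i(B^{(i)}))$. Let $\Om$ be the union of $B^{(i)}$ and of a distant ball $B'$ with first eigenvalue $4\nu$. As $4\nu>\La_2(B)$, the first $i+1$ eigenvalues are unchanged. By the properties of $\sigma$ and Corollary \ref{c:dual}, $\bar\la_i(\Om)=\nu$, and at $\la=\nu$ there is no non-zero solution in $\Om$ with $E(u)\le E_0$.

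Connect the components as above. Then $\bar\la_i(\Om_j)\to\nu>\La_i(\Om)$, so (III) or (IV) holds for large $j$. Suppose that (IV) holds along a subsequence. Theorem \ref{th:general}(3) gives solutions $u_j$ with parameter $\bar\la_i(\Om_j)$ and $E(u_j)=E_0$. Their weak limit must be $0$, which contradicts Proposition \ref{p:bubble}(N). So (III) holds for large $j$.

\medskip
\textbf{Step 4: (I) for $i\ge2$.} Let $D$ consist of two unit balls joined by a thin tube, with the reflection in $\{x_1=0\}$ preserving $D$ and exchanging the balls. Exactly two eigenvalues of $D$ are close to $\pi^2$, with one even and one odd eigenfunction. The first eigenfunction is even, so $\nu=\la_2(D)$ is simple and has an odd eigenfunction.

Add $i-2$ distant balls centred on the plane, with distinct first eigenvalues in $(\la_1(D),\nu)$. Their second eigenvalues exceed $\nu$. Add one more ball, centred at a point $x_0$ of the plane, with first eigenvalue $2\nu$. In the resulting set the first $i$ eigenvalues are simple and $\La_i=\nu$. By \eqref{centre}, $m_\la(x_0)>0$ for some $\la\in(\La_{i-1},\La_i)$.

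Connect the components by symmetric tubes. For large $j$ the last property persists in $\Om_j$. The $i$-th eigenvalue of $\Om_j$ is simple and its eigenfunction is close to an odd function, so this eigenfunction is odd and vanishes at $x_0$. By \eqref{series}, $\la\mapsto m^{\Om_j}_\la(x_0)$ is then increasing on $(\La_{i-1},\La_{i+1})$. It is therefore positive on the whole $i$-th gap, and (I) holds.
\end{proof}

\appendix

\section{Two explicit Sobolev inequalities}\label{a:sigma}

We prove \eqref{sigma}. Let $k=\pi\sqrt t$ and $\kappa=-\cot k$, so that $(k,\kappa)=(3\pi/4,1)$ or $(5\pi/6,\sqrt3)$. By symmetrisation, scaling and density, it is enough to consider $-\Delta-1$ on radial functions $v$ compactly supported in $\{0<r=|x|<k\}$. Set
$$P(r)=\frac{\sin r}r(\cos r+\kappa\sin r),\qquad e^\tau=\frac{\sin r}{\cos r+\kappa\sin r},\qquad rv=(rP)^{1/2}y(\tau).$$
Then $d\tau=dr/(rP)$ and
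$$\int(|\nabla v|^2-v^2)\,dx=4\pi Q,\qquad\int v^6dx=4\pi\int_\R P^4y^6d\tau,$$
where $Q=\int_\R(y'^2+y^2/4)\,d\tau$.

By \cite{Nagy}, $\|y\|_p^2/Q$ is maximal at $y=\cosh^{-2/(p-2)}((p-2)\tau/4)$. For $p=6$ and $p=12$ this gives
$$\|y\|_6^6\le\frac{256}{27\pi^2}Q^3=\frac{(4\pi)^2}{S^3}Q^3,\qquad\|y\|_{12}^6\le\frac8{27}I^{-5/2}Q^3.$$
Here, in terms of Euler's Beta function,
$$I=\frac25\int_\R\cosh^{-12/5}s\,ds=\frac25\,\mathrm B\Big(\frac12,\frac65\Big)>0.716.$$
Note that $\frac{\pi^2}{32}I^{-5/2}<0.712$. Using $P^4\le1+(P^4-1)_+$ and the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{sigJ}
\sigma(t)^{-3}\le1+0.712\sqrt X,\qquad X=\int_0^kF\big((P-1)_+\big)\frac{dr}r,
\end{equation}
where $F(p)=((1+p)^4-1)^2/(1+p)$ is increasing on $[0,\infty)$.

We now bound $P$ by a parabola. The function
$$\psi(r)=\frac{P(r)-1}r=-\frac2{\sin k}\int_0^1(1-s)\cos(k-2rs)\,ds$$
satisfies $\psi''\ge-2\kappa/3$ on $[0,k]$, because $\cos(k-2rs)\ge\cos k$. On an interval of length $1/4$, it thus exceeds its chord by at most $\kappa/192$. Its values, rounded upwards, are
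$$\begin{array}{c|cccccccc}
r&0&1/4&1/2&3/4&1&5/4&3/2&7/4\\\hline
\kappa=1&1&0.815&0.603&0.380&0.163&-0.032&&\\
\kappa=\sqrt3&1.733&1.532&1.276&0.985&0.682&0.390&0.131&-0.081
\end{array}$$
At all these nodes $\psi(r)+\kappa/192\le\alpha-\beta r$, where $(\alpha,\beta)=(1.031,0.84)$ for the first row and $(1.828,1.085)$ for the second. Beyond the last node $P<1$, since $P$ is log-concave and $P(0)=1$. Hence on $(0,k)$
$$(P-1)_+\le r(\alpha-\beta r)_+\le\delta\zeta,\qquad\zeta=4\xi(1-\xi)_+,\quad\xi=\beta r/\alpha,$$
with $\delta=0.317$ and $\delta=0.77$ respectively.

The function $F(p)/p^2$ equals $16$ at $p=0$. It is convex, being a positive combination of integer powers of $1+p$. So
$$F(\delta\zeta)\le16\delta^2(\zeta^2-\zeta^3)+F(\delta)\zeta^3.$$
As $\int\zeta^2d\xi/\xi=4/3$ and $\int\zeta^3d\xi/\xi=16/15$, we get $X\le\frac{16}{15}(4\delta^2+F(\delta))$. This is less than $3.7$ and $49.4$ respectively. By \eqref{sigJ},
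$$\sigma(9/16)^{-3}<2.37<(4/3)^3,\qquad\sigma(25/36)^{-3}<6.01<(20/11)^3,$$
which proves \eqref{sigma}.

\section{The mass at high frequencies}\label{a:density}

\begin{proof}[Proof of Theorem \ref{th:density}]
Let $\tau=3\pi/4$ and $\ve>0$, and let $\kappa^2=1+\im\ve$ with $\operatorname{Im}\kappa>0$. Fix $\xi\in\partial\Om$ with inner unit normal $n$, and let $x_s=\xi+\frac\tau{2\sqrt s}n$. We claim that
\begin{equation}\label{half}
4\pi s^{-1/2}m_{s\kappa^2}(x_s)\to\zeta_\ve:=\im\kappa-\frac{e^{\im\kappa\tau}}\tau\quad\text{as }s\to+\infty.
\end{equation}

The sets $\Om_s=\sqrt s(\Om-\xi)$ converge locally smoothly to a half-space. Write the Green's function of $-\Delta-\kappa^2$ in $\Om_s$, with pole $p=\tau n/2$, as
$$\chi\,\frac{e^{\im\kappa|\cdot-p|}}{4\pi|\cdot-p|}+w_s,$$
where $\chi$ is a fixed cut-off function near $p$. Then $w_s\in H^1_0(\Om_s)$, and $(-\Delta-\kappa^2)w_s$ is a fixed test function. Since $\kappa^2\notin\R$, $w_s$ is bounded in $H^1$, and it converges weakly to the unique solution of the same problem in the half-space. The convergence is uniform near $p$ by interior regularity. The method of images now gives \eqref{half}.

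Let $\mathcal B$ be the set of positive $\la\notin\Sp(-\Delta)$ with $\max m_\la\le0$, and let $\beta(R)=|\mathcal B\cap(0,R)|/R$. By \eqref{series}, for each $x\in\Om$ the function $\la\mapsto m_\la(x)$ maps the upper half-plane into itself. Its argument is a harmonic function with values in $(0,\pi)$, whose boundary value is $\pi$ a.e.\ on $\mathcal B$. Poisson's formula gives
$$\int_\R\mathbf 1_{\mathcal B}(sy)\,p_\ve(y)\,dy\le\frac1\pi\arg m_{s(1+\im\ve)}(x),\qquad p_\ve(y)=\frac\ve{\pi((y-1)^2+\ve^2)}.$$
For large $s$ we choose $x=x_s$, and then we average over $s\in(0,R)$. For every real $y$,
$$\frac1R\int_0^R\mathbf 1_{\mathcal B}(sy)\,ds\ge\beta(R)-\min(1,|y-1|).$$
Therefore
$$\limsup_{R\to\infty}\beta(R)\le\frac1\pi\arg\zeta_\ve+\int_\R\min(1,|y-1|)\,p_\ve(y)\,dy.$$
As $\ve\to0$ the integral tends to $0$, and $\tau\zeta_\ve\to-\cos\tau+\im(\tau-\sin\tau)$. Since
$$\frac{-\cos\tau}{\tau-\sin\tau}>0.428>\tan\frac\pi8,$$
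the limiting argument is less than $3\pi/8$. Hence $\limsup\beta(R)<3/8$.
\end{proof}

\end{document}
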